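\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\def\A{{\bf A}}
\def\B{{\bf B}}
\def\C{{\bf C}}
\def\vv{{\bf v}}
\def\tr{\operatorname{tr}}
\def\adj{\operatorname{adj}}
\newcommand{\pf}[1]{\smallskip\noindent{\it #1 --- }}
\newcommand{\done}{\hfill$\square$\medskip}

\title{Polynomial Models for Simpson's Rigid Triples\\
and Their Invariant Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O.~Gleizer solved the additive Deligne--Simpson problem explicitly for the
four families of spectral types in Simpson's list. He also found product
formulas for the scalar products that make his matrices self-adjoint. We give
a short proof of his theorem. The operators act on polynomials of bounded
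degree, where their spectra can be read off. One formula for the
off-diagonal matrix entries then gives the scalar product, its uniqueness,
and the exact condition for irreducibility. Interpolation recovers
triangular matrices whose entries factor into linear forms.
\end{abstract}

\section{Introduction}

By a {\it triple} we mean diagonalizable operators $\A,\B,\C$ on an
$n$-dimensional complex vector space $V$ such that $\A=\B+\C$. It is
{\it irreducible} if $0$ and $V$ are the only common invariant subspaces.
An {\it invariant form} is a symmetric bilinear form on $V$ for which all
three operators are self-adjoint.

Write $a_k$, $b_k$, $c_k$ for the distinct eigenvalues of $\A$, $\B$, $\C$.
We consider the following multiplicities, with $m\ge2$.
\begin{equation}\label{list}
\begin{array}{|l|l|l|l|}
\hline
 & \A & \B & \C\\ \hline
\text{hypergeometric family} & (1,m-1) & (1^m) & (1^m)\\
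\text{even family} & (m,m) & (1,m-1,m) & (1^{2m})\\
\text{odd family} & (m+1,m) & (1,m,m) & (1^{2m+1})\\
\text{extra case} & (4,2) & (2,2,2) & (1^6)\\ \hline
\end{array}
\end{equation}
These are the rigid types with one simple spectrum, as classified by
C.~Simpson \cite{S} and, in the additive setting, by V.~Kostov (see
\cite{Ko}). Fix a row of (\ref{list}). Let $S$ be the set of spectra with
these multiplicities that satisfy the {\it trace condition}
$\tr\A=\tr\B+\tr\C$.

Put $P(x)=\prod_{i=1}^n(x-c_i)$. Define a polynomial $\rho$ and numbers
$\kappa_1,\dots,\kappa_n$ by
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|l|l|l|}
\hline
 & \rho(x) & \kappa_i\\ \hline
\text{hypergeometric} & \prod_{k=1}^m(x+b_k-a_2) & 1\\
\text{even} & (x+b_3-a_1)(x+b_3-a_2) & \prod_{k\ne i}q_{ik}\\
\text{odd} & (x+b_2-a_1)(x+b_3-a_1) & \prod_{k\ne i}q_{ik}\\
\text{extra} & \prod_{k=1}^3(x+b_k-a_1) & \prod_{k\ne 1,i}q_{ik}\quad(i\ge2)\\
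 & & -\prod_{2\le k<l}q_{kl}\quad(i=1)\\ \hline
\end{array}
\]
Here $q_{ik}=c_i+c_k+b_2+b_3-a_1-a_2$ in the even and odd families, and
$q_{ik}=c_1+c_i+c_k-\frac12\sum_l c_l$ in the extra case. Let
$S''\subset S$ be the set where all $\rho(c_i)\kappa_i$ are non-zero. It is
the complement of finitely many hyperplanes.

Gleizer \cite{G} constructed a triple of each type together with an
explicit invariant form. His form is defined and non-zero on the complement
$S'$ of certain hyperplanes. On $S''$ it is non-degenerate and the triple is
irreducible. We prove this result in the following form, in which $S'=S$.

\begin{theorem}\label{main}
Fix a point of $S$.
\begin{enumerate}
\item The formulas of Section~\ref{results} define a triple with these
spectra, and an eigenbasis $\vv_1,\dots,\vv_n$ of $\C$.
\item Every triple with these spectra has a non-zero invariant form.
\item Such a triple is irreducible if and only if the point lies in $S''$.
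\item At a point of $S''$ all triples are conjugate. The invariant form is
unique up to a factor and is non-degenerate. For the triple of part~1 it is
\begin{equation}\label{form}
\langle\vv_i,\vv_j\rangle=\delta_{ij}\,\frac{P'(c_i)}{\rho(c_i)\,\kappa_i}.
\end{equation}
\end{enumerate}
\end{theorem}

Gleizer's matrices also have a special shape. Call an expression
{\it factored} if it is a constant times a ratio of products of linear forms
in the eigenvalues, with all non-zero coefficients equal to $\pm1$.

\begin{theorem}\label{shape}
At a point of $S''$, the triple of Section~\ref{results} has a basis in
which $\B$ is block upper-triangular with scalar diagonal blocks
$b_1,b_2,\dots$, and $\C$ is lower-triangular. In this basis the entries of
$\A,\B,\C$ are factored. So are the coordinates of the $\vv_i$ and of
suitable eigenbases of $\A$ and $\B$.
\end{theorem}

The proof in \cite{G} starts from the triangular matrices and verifies their
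properties entry by entry. In the even family this takes eleven identities
for $\A^2$ and then the full Gram matrix of the form, with the help of an
appendix of fourteen rational identities. The odd family is obtained by
degeneration, and the extra case is left to direct computation. Outside the
hypergeometric family, irreducibility rests on the work of P.~Magyar,
J.~Weyman and A.~Zelevinsky \cite{MWZ} on triple flag varieties.

We instead let $\C$ be multiplication by $x$ modulo a polynomial. In its
eigenbasis, an off-diagonal entry of $\A$ is found by evaluating a
polynomial at $c_i$, and the result is
\begin{equation}\label{key}
A_{ij}=\frac{\rho(c_i)\,\kappa_i}{P'(c_i)}\,H_{ij},
\qquad H_{ij}=H_{ji}\qquad(i\ne j),
\end{equation}
with very simple $H_{ij}$. Both (\ref{form}) and irreducibility can be read
off from (\ref{key}). The proofs use only linear algebra and division of
polynomials, and depend on none of the cited results.

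The ingredients have precedents. Companion matrices for the hypergeometric
family go back to A.~Levelt; see F.~Beukers and G.~Heckman \cite{BH}, who
also found the invariant hermitian form. Their block version is standard
\cite{GLR}. D.~Radchenko and F.~Rodriguez Villegas \cite{RV} give the
multiplicative even triple of rank four with one matrix in companion form.
Our operator $T$ is of the Demazure--Lusztig type familiar from graded Hecke
algebras \cite{L}, and Lemma~\ref{rigid} is N.~Katz's rigidity argument
\cite{Ka} in additive form. Arbitrary rigid tuples can be built recursively
by middle convolution \cite{Ka,DR}. W.~Crawley-Boevey \cite{CB} gives a
general criterion for the existence of irreducible tuples, and T.~Oshima
\cite{O} works out irreducibility and connection coefficients for the
scalar equations of the even and odd families.

Section~\ref{results} describes the triples, and Section~\ref{proofs} proves
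Theorem~\ref{main}. Section~\ref{triangular} changes the basis to obtain
Theorem~\ref{shape}.

\section{Main Results}\label{results}

Adding scalars $\theta$, $\phi$, $\theta-\phi$ to $\A$, $\B$, $\C$ leaves
$\rho(c_i)$, $q_{ij}$ and $c_i-c_j$ unchanged, so we may impose two
normalizations. Let $\Pi_k$ be the space of polynomials in $x$ of degree
less than $k$. In every instance of (\ref{key}) the denominator of $H_{ij}$
divides $\kappa_i$. It is understood to be cancelled, so that (\ref{key})
makes sense on all of $S$.

\subsection{Hypergeometric Family and Extra Case}

Let $(d,r)=(m,1)$ in the hypergeometric family and $(d,r)=(3,2)$ in the
extra case. Normalize so that $\sum c_i=0$ and the eigenvalue of $\A$
occurring in $\rho$ is $0$. Then $\rho=\prod_{k=1}^d(x+b_k)$. By the trace
condition, the other eigenvalue of $\A$ is $a=b_1+\dots+b_d\ne0$, with
multiplicity $r$.

We need an $r\times r$ polynomial matrix $L$ with
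\begin{equation}\label{L}
L=x^d+(\text{terms of degree}\le d-2),\qquad \det L=P,
\end{equation}
and vectors $u_i\in\ker L(c_i)$. In the hypergeometric family take $L=P$ and
$u_i=1$. In the extra case divide with remainder,
\[
(x-c_2)(x-c_3)(x-c_4)(x-c_5)=(x+c_1+c_6)\,h+\kappa_6,
\]
put $g=(x-c_6)(x+c_1+c_6)$, and take
\[
L=\begin{pmatrix}(x-c_1)g&-\kappa_6(x-c_6)\\ x-c_1&h\end{pmatrix},\quad
u_1=\begin{pmatrix}1\\0\end{pmatrix},\quad
u_i=\begin{pmatrix}h(c_i)\\ c_1-c_i\end{pmatrix}\ \ (i\ge2).
\]
The monic cubics $(x-c_1)g$ and $h$ have no $x^2$ term, and (\ref{L}) holds.

Let $V=(\Pi_d)^r$. For $f\in V$ let $\hat f\in\mathbb C^r$ be the
coefficient of $x^{d-1}$. Set
\begin{equation}\label{model1}
\B f=\rho\hat f-xf,\quad \C f=xf-L\hat f,\quad \A f=(\rho-L)\hat f,\quad
\vv_j=\frac{Lu_j}{x-c_j}.
\end{equation}

\begin{theorem}\label{thm1}
This is a triple with the prescribed spectra, and $\C\vv_j=c_j\vv_j$.
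Formula (\ref{key}) holds with $H_{ij}=1$ in the hypergeometric family. In
the extra case it holds with
\[
H_{ij}=-1/q_{ij},\qquad H_{1j}=H_{j1}=1/\kappa_j\qquad(i,j\ge2).
\]
\end{theorem}

\subsection{Even and Odd Families}

Normalize so that $a_1+a_2=b_2+b_3=0$. Then $q_{ij}=c_i+c_j$. Write
\[
\partial f=\frac{f(x)-f(-x)}{2x}.
\]
Let $V=\Pi_n$, let $\hat f$ be the coefficient of $x^{n-1}$ in $f$, and set
\begin{equation}\label{model2}
\begin{gathered}
\A f=\begin{cases}(x+b_3)f-\rho\,\partial f&(n=2m),\\
a_1f+\rho\,\partial f&(n=2m+1),\end{cases}\\
\C f=xf-P\hat f,\qquad \B=\A-\C,\qquad \vv_j=\frac{P}{x-c_j}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm2}
These operators preserve $V$ and form a triple with the prescribed spectra,
and $\C\vv_j=c_j\vv_j$. Formula (\ref{key}) holds with $H_{ij}=-1/q_{ij}$.
\end{theorem}

\begin{example}{\rm
Let $n=4$, $P=x^4+p_3x^3+\dots+p_0$, $b=b_3$ and $e=a_1^2-b^2$. In the basis
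$1,x,x^2,x^3$, the operator $\C$ is the companion matrix of $P$, and
\[
\A=\begin{pmatrix}b&e&0&0\\1&-b&0&0\\0&0&b&e\\0&0&1&-b\end{pmatrix},\qquad
\B=\begin{pmatrix}b&e&0&p_0\\0&-b&0&p_1\\0&-1&b&e+p_2\\0&0&0&p_3-b
\end{pmatrix}.
\]}
\end{example}

\section{Proofs and More Results}\label{proofs}

\subsection{Hypergeometric Family and Extra Case}

\pf{Proof of Theorem \ref{thm1}}
By (\ref{L}) we have $\widehat{\A f}=a\hat f$. Hence $\A^2=a\A$ and $\A$ has
rank $r$. For $0\ne\xi\in\mathbb C^r$, the vector $\rho\,\xi/(x+b_k)$ is an
eigenvector of $\B$ with eigenvalue $b_k$. These eigenspaces account for all
$dr=n$ dimensions.

The adjugate of $L(c_i)$ equals $u_iw_i$ for a row vector $w_i$. For $r=1$
we have $w_i=1$. In the extra case $w_1=(h(c_1),\kappa_6(c_1-c_6))$, and
$w_i=(1,-g(c_i))$ for $i\ge2$, since $gh+\kappa_6(x-c_6)=P/(x-c_1)$.
Differentiating $\det L=P$ gives $w_iL'(c_i)u_i=P'(c_i)\ne0$. Thus $u_i$ and
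$w_i$ are non-zero, and $L(c_i)u_i=0$, $w_iL(c_i)=0$.

It follows that $\vv_j\in V$ and $\hat\vv_j=u_j$, whence $\C\vv_j=c_j\vv_j$.
Also $w_i\vv_j(c_i)=\delta_{ij}P'(c_i)$. So the $i$-th coordinate of $f$ in
this eigenbasis is $w_if(c_i)/P'(c_i)$. Taking $f=\A\vv_j=(\rho-L)u_j$ gives
\[
A_{ij}=\frac{\rho(c_i)}{P'(c_i)}\,K_{ij},\qquad K_{ij}=w_iu_j .
\]
This settles the hypergeometric family. In the extra case $K_{j1}=1$ for
$j\ge2$, as required, and two kinds of entries remain.

Let $i,j\ge2$ be distinct. Put $\gamma=g(c_i)$ and $h_i=h+\gamma(x-c_1)$, so
that $K_{ij}=h_i(c_j)$. Since $(x-c_1)g-h$ has degree at most $1$, the
polynomials $(g-\gamma)h_i$, $gh$ and $P/(x-c_1)$ agree modulo $\Pi_2$. Now
$g-\gamma=(x-c_i)(x+c_1+c_i)$. Dividing by $x-c_i$, we see that
\[
(x+c_1+c_i)\,h_i-\prod_{k\ne1,i}(x-c_k)
\]
is constant. Its values at $c_j$ and at $-c_1-c_i$ give
$q_{ij}K_{ij}=-\kappa_i$. This is an identity of polynomials in the $c_k$,
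so we may cancel $q_{ij}$.

We find $K_{1j}$ by symmetry. Complementary triples of the $c_k$ have
opposite sums, so for distinct $i,j\ge2$ the formula just proved gives
\begin{equation}\label{sym}
K_{ij}K_{ji}=-\prod_{k<l,\ \ k,l\notin\{i,j\}}(c_i+c_k+c_l).
\end{equation}
For all $i,j$ the left side is
$\tr(\adj L(c_i)\adj L(c_j))=\tr(L(c_i)L(c_j))$. If $L=x^3+xM+N$, then
\[
P=x^6+(\tr M)x^4+(\tr N)x^3+(\det M)x^2+(\tr M\tr N-\tr MN)x+\det N .
\]
So $P$ determines the traces of $M,N,M^2,MN,N^2$, and hence the polynomial
$\tr(L(x)L(y))$. The latter is therefore independent of how the roots of $P$
were numbered in constructing $L$. Thus (\ref{sym}) holds for all $i\ne j$.
For $i=1$ it says $K_{1j}=\kappa_1/\kappa_j$. \done

\subsection{Even and Odd Families}\label{evenproof}

\pf{Proof of Theorem \ref{thm2}}
Put $(s,t)=(-b_3,a_1)$ for even $n$ and $(s,t)=(a_1,b_3)$ for odd $n$. Then
$s,t\ne0$ and $\rho=(x-s)^2-t^2$. On $\mathbb C[x]$ consider
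\[
T=s+\rho\,\partial,\qquad U=T-x.
\]
Both operators commute with multiplication by $x^2$. From $\partial1=0$,
$\partial x=1$ and $\partial\rho=-2s$ we get
\begin{equation}\label{eigen}
T1=s,\qquad T\rho=-s\rho,\qquad U(x-s\mp t)=\pm t\,(x-s\mp t).
\end{equation}
Multiply these eigenvectors by powers of $x^2$ and count dimensions. We see
that $T$ preserves $\Pi_{2k+1}$ and is diagonalizable there, with
eigenvalues $s,-s$ of multiplicities $k+1,k$. Likewise $U$ is diagonalizable
on $\Pi_{2k}$, with eigenvalues $t,-t$ of multiplicities $k,k$.

Let $(\mathcal A,\mathcal B)=(-U,-T)$ for even $n$ and
$(\mathcal A,\mathcal B)=(T,U)$ for odd $n$. Then $\A f=\mathcal Af$ and
$\B f=\mathcal Bf+P\hat f$. Hence $\A$ preserves $\Pi_n$ and is
diagonalizable with the prescribed spectrum. On the hyperplane $\Pi_{n-1}$
we have $\B=\mathcal B$, which supplies all the required eigenvectors for
$b_2$ and $b_3$. The trace condition forces the last eigenvalue of $\B$ to
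be $b_1$. As $b_1\ne b_2,b_3$, the operator $\B$ is diagonalizable.

Clearly $\C\vv_j=c_j\vv_j$, and the $i$-th coordinate of $f$ in this basis
is $f(c_i)/P'(c_i)$. If $f=(x-c_i)\varphi\in V$, then
$\partial f=\varphi(-x)+(x-c_i)\partial\varphi$, so
\begin{equation}\label{value}
(\A f)(c_i)=(\B f)(c_i)=(-1)^{n-1}\rho(c_i)\,\varphi(-c_i).
\end{equation}
For $f=\vv_j$ with $j\ne i$, this equals
$-\rho(c_i)\prod_{k\ne i,j}q_{ik}$, which is (\ref{key}). \done

\subsection{The Form, Irreducibility and Rigidity}

For a diagonalizable operator $X$ with multiplicities $m_i$, put
$\nu(X)=\sum_{i<j}m_im_j$. In the four rows of (\ref{list}), the pair
$(\nu(\A),\nu(\B))$ is
\[
\left(m-1,\tbinom m2\right),\quad (m^2,m^2+m-1),\quad
(m^2+m,m^2+2m),\quad (8,12).
\]
In each case
\begin{equation}\label{count}
\nu(\A)+\nu(\B)=\tbinom{n+1}2-1,\qquad \nu(\C)=\tbinom n2 .
\end{equation}

\begin{lemma}[Katz]\label{rigid}
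Two triples with the same spectra in $S$ are conjugate if one of them is
irreducible.
\end{lemma}

\pf{Proof}
Call the triples $(\A,\B,\C)$ and $(\A',\B',\C')$. For $X=\A,\B,\C$, the map
$d_XZ=X'Z-ZX$ on $\operatorname{End}V$ has rank $2\nu(X)$. The maps
\[
\operatorname{End}V\longrightarrow
\operatorname{im}d_\A\oplus\operatorname{im}d_\B\oplus\operatorname{im}d_\C
\longrightarrow\operatorname{End}V,
\]
given by $(d_\A,d_\B,d_\C)$ and $(Z_1,Z_2,Z_3)\mapsto Z_1-Z_2-Z_3$, compose
to zero. By (\ref{count}) the middle space has dimension $2n^2-2$. So the
first map is not injective, or the second is not surjective. In the first
case some $Z\ne0$ satisfies $X'Z=ZX$ for all three $X$. In the second case
some $Z\ne0$ is orthogonal to the three images under the trace pairing,
which means $ZX'=XZ$. Either way, the kernel of $Z$ is invariant for one
triple and its image for the other. Hence $Z$ is invertible. \done

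\pf{Proof of Theorem \ref{main}}
Part 1 is contained in Theorems \ref{thm1} and \ref{thm2}.

A diagonalizable $X$ is self-adjoint for a symmetric form exactly when its
eigenspaces are mutually orthogonal. This imposes $\nu(X)$ linear conditions
on the form. Symmetric forms make up a space of dimension $\binom{n+1}2$. By
(\ref{count}), some non-zero form satisfies the conditions for both $\A$ and
$\B$, and then also for $\C$. This is part 2.

Now take the triple of Section~\ref{results} at a point of $S''$. By
(\ref{key}), all $A_{ij}$ with $i\ne j$ are non-zero. A $\C$-invariant
subspace is spanned by some of the $\vv_j$, so the triple is irreducible.
The forms making $\C$ self-adjoint are
$\langle\vv_i,\vv_j\rangle=l_i\delta_{ij}$, and such a form is invariant
exactly when $l_iA_{ij}=l_jA_{ji}$. Since $H_{ij}=H_{ji}\ne0$, this says
that $l_i\rho(c_i)\kappa_i/P'(c_i)$ does not depend on $i$. This proves
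(\ref{form}) and its uniqueness.

Outside $S''$, some $\rho(c_i)$ or some $q_{ij}$ vanishes. In the first case
let $D=\{i\}$. In the second let $D=\{i,j\}$ for the even and odd families,
and $D=\{1,i,j\}$ for the extra case. By (\ref{key}), $A_{kl}=0$ whenever
$k\in D$ and $l\notin D$. So the $\vv_l$ with $l\notin D$ span a non-zero
proper invariant subspace.

Lemma \ref{rigid} carries these conclusions over to all triples with the
same spectra, which proves parts 3 and 4. \done

\begin{remark}{\rm
Our triple and the basis $\vv_i$ depend continuously on the point of $S$. At
a point outside $S''$, an explicit non-zero invariant form is therefore
given by the leading term of (\ref{form}) along any line through that point
which meets $S''$.}
\end{remark}

\begin{remark}{\rm
For real spectra in $S''$ with $c_1>\dots>c_n$, the sign of
$\langle\vv_i,\vv_i\rangle$ is that of $(-1)^{i-1}\rho(c_i)\kappa_i$. This
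gives the signature. In particular, the form is definite exactly when the
numbers $\rho(c_i)\kappa_i$ alternate in sign. The faces of the Klyachko
cone in \cite{G} come from listing the solutions of this condition; we do
not repeat that list.}
\end{remark}

\section{Triangular Bases}\label{triangular}

We now prove Theorem \ref{shape}, so the spectra lie in $S''$. Apart from
the diagonal entries $b_k$, $c_i$, $b_k+c_i$, the linear forms that arise
are
\[
b_k-b_l,\quad c_i-c_j,\quad b_k+c_i-a_l,\quad q_{ij},\quad
a_1+a_2-b_1-b_2-c_i-c_j .
\]
They are unaffected by our normalizations. Their coefficients are $\pm1$,
after doubling $q_{ij}$ in the extra case.

\subsection{Hypergeometric Family and Extra Case}

We first factor $L=(x-X_1)\cdots(x-X_d)$. In the hypergeometric family take
$X_k=c_{m+1-k}$ and put $\xi_j=1$. In the extra case take
\[
X_1=\begin{pmatrix}c_6&0\\-1/q_{56}&c_5\end{pmatrix},\qquad
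X_3=\begin{pmatrix}c_1&q_{36}q_{46}q_{56}\\0&c_2\end{pmatrix},\qquad
X_2=-X_1-X_3 .
\]
The columns $\xi_1,\dots,\xi_6$ of
\[
\begin{pmatrix}
1&q_{36}q_{46}q_{56}&-q_{46}q_{56}&-q_{36}q_{56}&0&(c_5-c_6)q_{56}\\
0&c_2-c_1&1&1&1&1
\end{pmatrix}
\]
are eigenvectors of $X_3,X_3,X_2,X_2,X_1,X_1$ with eigenvalues
$c_1,\dots,c_6$. So $(x-X_1)(x-X_2)(x-X_3)$ has determinant $P$. Its first
row and column are those of $L$, hence it equals $L$.

All minors $[ij]=\det(\xi_i,\xi_j)$ are factored. This is clear if $i$ or
$j$ is $1$ or $5$. Up to exchanging the indices $3$ and $4$, the others are
\[
\begin{aligned}
{}[23]&=-q_{45}q_{46}q_{56}, & [26]&=q_{35}q_{45}q_{56},\\
{}[34]&=(c_3-c_4)q_{56}, & [36]&=-q_{45}q_{56}.
\end{aligned}
\]
By Cramer's rule, each $\xi_j$ has factored coordinates in the eigenbasis of
each $X_k$.

In both cases put
\[
Y_k=b_k+X_k,\qquad F_k=(x-X_1)\cdots(x-X_{k-1})\prod_{l>k}(x+b_l).
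\]
Then $F_kY_k=(x+b_k)F_k-F_k(x-X_k)$. These differences telescope from $\rho$
to $L$, so (\ref{model1}) gives
\begin{equation}\label{blocks}
\B F_k\xi=b_kF_k\xi+\sum_{l<k}F_lY_l\xi,\qquad
\C F_k\xi=F_kX_k\xi+\sum_{l>k}F_lY_l\xi .
\end{equation}
Consider the $n$ vectors $F_k\xi_j$, where $c_j$ is an eigenvalue of $X_k$.
They span a non-zero invariant subspace, so by irreducibility they form a
basis. By (\ref{blocks}), the matrices in this basis have the required shape
and factored entries. For $r=1$ they are Gleizer's hypergeometric matrices.

To find the coordinates of $\vv_j$, write $c=c_j$, $\vv_j=\sum F_l\eta_l$
and $\sigma_l=\eta_1+\dots+\eta_l$. By (\ref{blocks}), the equation
$\C\vv_j=c\vv_j$ becomes
\begin{equation}\label{rec}
(c+b_l)\eta_l=Y_l\sigma_l,\quad\text{that is,}\quad
(c+b_l)\sigma_{l-1}=(c-X_l)\sigma_l ,
\end{equation}
with $\sigma_0=0$ and $\sigma_d=u_j$. So it suffices to show that $\sigma_l$
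has factored coordinates in the eigenbasis of $X_l$. For $r=1$ this follows
by descending from $\sigma_d=1$.

For $r=2$, let $c$ be an eigenvalue of $X_k$. Then $\sigma_l=0$ for $l<k$,
and $\sigma_k=\lambda\xi_j$ with $\lambda\ne0$. If $k<3$, one step of
(\ref{rec}) shows that $\sigma_{k+1}/\lambda$ has factored coordinates. A
second step occurs only for $k=1$. In that case $X_2\xi_j=-(c+X_3)\xi_j$, so
\[
(c-c_3)(c-c_4)(c-X_2)^{-1}\xi_j=(c-c_3-c_4+X_2)\xi_j=-(c_3+c_4+X_3)\xi_j .
\]
The eigenvalues of $c_3+c_4+X_3$ are $q_{34}$ and $-q_{56}$. Hence
$\sigma_3/\lambda$ has factored coordinates too. Finally, $\lambda$ itself
is factored. It equals $1$ for $j=1$, and for $j\ge2$ the $\xi_2$-coordinate
of $\sigma_3=u_j$ is $(c_1-c_j)/(c_2-c_1)\ne0$.

\subsection{Even and Odd Families}

Let $\pi=1$ for even $n$ and $\pi=x+b_2-a_1$ for odd $n$. By (\ref{eigen}),
the space $\pi\,\mathbb C[x^2]$ is the $b_3$-eigenspace of the operator
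$\mathcal B$ of Section~\ref{evenproof}, and it contains the image of
$\mathcal B-b_2$. In this subsection $1\le i\le m<j<n$. Put
\[
E=\pi\prod_{k\le m}(x^2-c_k^2),\quad f_i=\frac{E}{x^2-c_i^2},\quad
f_n=\prod_{k<n}(x-c_k),\quad f_j=\frac{f_n}{x-c_j}.
\]
The values of these polynomials at $c_1,\dots,c_n$ are factored. Since
$f_k(c_l)=0$ for $l<k$ and $f_k(c_k)\ne0$, the $f_k$ form a basis of $V$.
The $f_i$ span $V\cap\pi\,\mathbb C[x^2]$.

Expansion in this basis is interpolation. In any $f\in V$, the coefficient
of $f_n$ is $\hat f$ and that of $f_i$ is $f(c_i)/f_i(c_i)$. If $f$ vanishes
at $c_1,\dots,c_m$, then the coefficient of $f_j$ is $f(c_j)/f_j(c_j)$.
Therefore
\[
(\C-c_n)f_n=0,\qquad (\C-c_j)f_j=f_n,\qquad
(\C-c_i)f_i=f_n+\sum_j\frac{(c_j-c_i)f_i(c_j)}{f_j(c_j)}\,f_j .
\]
For $k>m$, formula (\ref{value}) shows that the coefficient of $f_i$ in
$\B f_k$ is
\[
\theta_{ik}=\pm\frac{\rho(c_i)}{f_i(c_i)}\prod_{l\ne i,k,n}q_{il}.
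\]
Since $\B=\mathcal B$ on $\Pi_{n-1}$, we have $\B f_i=b_3f_i$ and
$\B f_j=b_2f_j+\sum_i\theta_{ij}f_i$. For $f_n$, write
\[
(\B-b_2)f_n=\big((\mathcal B-b_2)f_n+E\big)+(P-E).
\]
The second summand lies in $V$ and vanishes at $c_1,\dots,c_m$. The first
then lies in $V\cap\pi\,\mathbb C[x^2]$. As $\B$ acts on $V/\Pi_{n-1}$ by
$b_1$, we get
\[
\B f_n=b_1f_n-\sum_j\frac{E(c_j)}{f_j(c_j)}\,f_j+\sum_i\theta_{in}f_i .
\]

Now pass to the basis dual to $f_n,\dots,f_1$ with respect to (\ref{form}).
This transposes the matrices, which then have the required shape and
factored entries. The coordinates of $\vv_l$ in the dual basis are the
factored numbers $\langle\vv_l,f_k\rangle=f_k(c_l)/(\rho(c_l)\kappa_l)$.

\subsection{Eigenvectors of $\A$ and $\B$}

The eigenspaces of $\A$ are spanned by the columns of $\A-a_1$ and $\A-a_2$,
which are factored.

In the hypergeometric family, reversing the basis and exchanging $b_k$ with
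$X_k$ exchanges the two matrices in (\ref{blocks}). So the recursion
(\ref{rec}) gives factored eigenvectors of $\B$ as well.

In the other cases there are three blocks, and the diagonal blocks of
$\A=(A^{kl})$ are diagonal matrices. An eigenbasis of $\B$ is formed by the
first block column of the identity, the second of $\B-b_1$, and the third of
$(\B-b_1)(\B-b_2)$. The only block not visibly factored is the corner
$A^{12}A^{23}+(b_3-b_2)A^{13}$ of the last matrix. Since
$(\A-a_1)(\A-a_2)=0$, we have
\[
A^{12}A^{23}=(a_1+a_2)A^{13}-A^{11}A^{13}-A^{13}A^{33}.
\]
So each entry of the corner is the corresponding entry of $A^{13}$ times a
linear form $a_1+a_2-b_1-b_2-c_i-c_j$. This completes the proof of
Theorem~\ref{shape}. \done

\begin{thebibliography}{99}

\bibitem{BH} F.~Beukers, G.~Heckman, {\it Monodromy for the hypergeometric
function ${}_nF_{n-1}$}, Invent. Math. 95 (1989), 325--354.

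\bibitem{CB} W.~Crawley-Boevey, {\it On matrices in prescribed conjugacy
classes with no common invariant subspace and sum zero}, Duke Math. J. 118
(2003), 339--352.

\bibitem{DR} M.~Dettweiler, S.~Reiter, {\it An algorithm of Katz and its
application to the inverse Galois problem}, J. Symbolic Comput. 30 (2000),
761--798.

\bibitem{G} O.~Gleizer, {\it Some explicit solutions of the additive
Deligne--Simpson problem and their applications}, Adv. Math. 178 (2003),
311--374; arXiv:math/0105184.

\bibitem{GLR} I.~Gohberg, P.~Lancaster, L.~Rodman, {\it Matrix Polynomials},
Academic Press, 1982.

\bibitem{Ka} N.~Katz, {\it Rigid Local Systems}, Ann. of Math. Studies 139,
Princeton University Press, 1996.

\bibitem{Ko} V.~Kostov, {\it The Deligne--Simpson problem -- a survey},
J. Algebra 281 (2004), 83--108.

\bibitem{L} G.~Lusztig, {\it Affine Hecke algebras and their graded version},
J. Amer. Math. Soc. 2 (1989), 599--635.

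\bibitem{MWZ} P.~Magyar, J.~Weyman, A.~Zelevinsky, {\it Multiple flag
varieties of finite type}, Adv. Math. 141 (1999), 97--118.

\bibitem{O} T.~Oshima, {\it Fractional calculus of Weyl algebra and Fuchsian
differential equations}, arXiv:1102.2792.

\bibitem{RV} D.~Radchenko, F.~Rodriguez Villegas, {\it Goursat rigid local
systems of rank four}, arXiv:1803.08379.

\bibitem{S} C.~Simpson, {\it Products of matrices}, Canad. Math. Soc. Conf.
Proc. 12 (1992), 157--185.

\end{thebibliography}
\end{document}
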